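# SHARP ORACLE BOUNDS FOR STAGEWISE AGGREGATION OF LOCAL LIKELIHOOD ESTIMATES IN GENERAL EXPONENTIAL FAMILIES

Claude

*Autonomous unpublished manuscript*

Belomestny and Spokoiny proved a pointwise oracle inequality for aggregated local likelihood estimates. It requires the Fisher information to be bounded above and below and the local sample sizes to grow geometrically. We show that a modified stagewise procedure needs neither assumption. In probability and in Hellinger loss it satisfies oracle bounds whose constants are the same for all one-parameter exponential families and all ordered systems of weights. In Kullback–Leibler loss it satisfies an oracle inequality with leading constant one under a doubling condition, which covers the full Bernoulli, Poisson and gamma families. The payment for adaptation and the dependence on the modeling bias are shown to be unimprovable in every family. If the Fisher information is monotone near the ends of the parameter set, the doubling condition is also necessary.

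**1. Introduction.** This paper studies how well one can mimic, at a given point, the best of an ordered family of local likelihood estimates $\tilde\theta_1,\dots,\tilde\theta_K$ ("weak" estimates) with local sample sizes $N_1\le\dots\le N_K$. The observations come from a one-parameter exponential family with Kullback–Leibler divergence $\mathscr K$ and Fisher information $I$.

Belomestny and Spokoiny [2] introduced spatial stagewise aggregation (SSA) for this problem. Besides smoothness of the family, they assume:

(A2) The parameter set is compact and $I(\theta')/I(\theta'')\le\varkappa^2$ on it.

(A3) $0<u_0\le N_{k-1}/N_k\le u<1$.

Their main result, Theorem 5.4, states that if the modeling bias up to step $k$ is at most $\Delta$, then

$$\mathbf E_f|N_k\mathscr K(\tilde\theta_k,\hat\theta)|^{r/2}\le 2^{(r-1)_+}\varkappa^r\Big\{\sqrt{\alpha\tau_re^{\Delta}}+\big(c_u^2\max_{l\ge k}\mathfrak z_l\big)^{r/2}\Big\}.\tag{1.1}$$

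Here $\alpha$ is a level parameter, $\tau_r=2r\Gamma(r)$ and $c_u=(u^{-1/2}-1)^{-1}$. The critical values $\mathfrak z_l$ are of order $1+\log\alpha^{-1}+r\log(N_K/N_l)$. Condition (A2) excludes class probabilities approaching 0 or 1 and Poisson intensities approaching 0. The factor $c_u^2$ is about 72 for $u=0.8$ and diverges as the grid is refined.

Related procedures were studied by Katkovnik and Spokoiny [8] and by Elagin [5], whose unified treatment retains both assumptions. For Gaussian estimates, Spokoiny and Vial [12] bounded the critical values of Lepski's rule from above and below, and noted that a sharp result would call for a different procedure; see also Spokoiny and Willrich [13]. In Gaussian white noise, the need for a logarithmic payment goes back to Lepski [9], and exact constants over smoothness classes to Lepski and Spokoiny [10]. Baraud and Chen [1] treat general exponential families under a global Hellinger loss.

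We run the stagewise aggregation in the opposite direction, with a different mixing rule. Under a doubling condition (D) on the family, the resulting estimate satisfies

$$\mathbf E_f|N_k\mathscr K(\tilde\theta_k,\hat\theta)|^{r/2}\le z_k^{r/2}+C\Big(\frac{N_k}{N_K}\Big)^{r/2}\sqrt{\alpha e^{\Delta}},\tag{1.2}$$

where $z_k=(1+o(1))\,r\log(N_K/N_k)$ as $N_K/N_k\to\infty$. This improves (1.1) in four respects.

- Condition (A3) is dropped, and (A2) is replaced by the much weaker (D). For some families not covered by (A2), $N_1$ has to exceed a constant.
- The payment for adaptation $z_k$ enters with factor one, and its coefficient $r$ is optimal.
- The modeling bias term is damped by $(N_k/N_K)^{r/2}$. Both this power and the exponent of $e^\Delta$ are optimal.
- If $I$ is monotone near the ends of the parameter set, (D) is necessary. Thus either (1.2) holds, or no estimate satisfies a bound of this kind with any finite constants. The inverse Gaussian family is of the second type.

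Without (D), we still obtain oracle bounds in probability and for a loss that dominates the Hellinger distance.

Section 2 describes the model and proves a maximal inequality for the fitted likelihood. Section 3 defines the procedure. Section 4 contains the main results, and the longer proofs are in the Appendix.

**2. Local likelihood in a general exponential family.** We observe independent $Y_i\sim P_{f(X_i)}$, $i=1,\dots,n$, where the design is fixed and $f$ takes values in $\Theta$. Throughout we assume:

(A1) $\Theta$ is a nondegenerate interval, and $P_\theta$ has mean $\theta$ and density $p(y,\theta)=p(y)e^{y\eta(\theta)-B(\theta)}$ with continuously differentiable $\eta$ and $B$.

The interval may be open or unbounded. We have $B'(\theta)=\theta\eta'(\theta)$. In the interior of $\Theta$, the information $I=\eta'$ is positive and equals $1/\operatorname{Var}_\theta Y$. Consequently,

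$$\mathscr K(a,b)=\int_a^b(u-a)I(u)\,du.\tag{2.1}$$

Let $\Theta^*$ consist of $\Theta$ and those finite endpoints $a$ for which (2.1) is finite at interior points $b$. For example, $\Theta^*=[0,1]$ for the Bernoulli family. Formula (2.1) defines $\mathscr K$ on $\Theta^*\times\Theta^*$ with values in $[0,\infty]$. It is continuous in $b$, and it is finite and continuous in $a$ when $b\in\Theta$. It increases, strictly where finite, when either argument moves away from the other.

2.1. *Weak estimates.* Fix a point of estimation $x$. We are given localizing schemes $W^{(k)}=(w_i^{(k)})$ which are *ordered*:

$$0\le w_i^{(1)}\le\dots\le w_i^{(K)}\le1,\qquad N_k=\sum_iw_i^{(k)}>0.$$

Nothing else is assumed about the weights or about $K$. The local likelihood estimate $\tilde\theta_k$ is the point of the closure of $\Theta$ nearest to $\bar Y_k=\sum_iw_i^{(k)}Y_i/N_k$.

Almost surely $\tilde\theta_k\in\Theta^*$. Indeed, suppose a finite left endpoint $a$ is not in $\Theta^*$. For interior $\theta$, Chernoff's bound gives $P_\theta(Y\le a)\le e^{-\mathscr K(a',\theta)}\to0$ as $a'\downarrow a$, and all the $P_\theta$ are equivalent. The right endpoint is treated in the same way.

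2.2. *A uniform exponential bound.* For $\theta\in\Theta$ put $T_k=N_k\mathscr K(\tilde\theta_k,\theta)$, and write $\mathbf P_\theta$ for the law of the data when $f\equiv\theta$. Polzehl and Spokoiny [11] proved that $\mathbf P_\theta(T_k>z)\le2e^{-z}$. We need a version that is uniform in $k$.

THEOREM 2.1. *For $0<n_1\le n_2$ and $z>0$,*

$$\mathbf P_\theta\big(T_k>z\text{ for some }k\text{ with }n_1\le N_k\le n_2\big)\le2e^{1-zn_1/n_2}.$$

PROOF. By symmetry, it suffices to bound the part of the event on which $\tilde\theta_k>\theta$. If this part is nonempty, there is a unique $b>\theta$ in $\Theta$ with $\mathscr K(b,\theta)=z/n_2$, and $\bar Y_k\ge\tilde\theta_k>b$ for the index in question. The function

$$\ell(y)=\log\frac{p(y,b)}{p(y,\theta)}=\mathscr K(b,\theta)+(y-b)\{\eta(b)-\eta(\theta)\}$$

is affine and increasing. Hence $M:=\max_k\sum_iw_i^{(k)}\ell(Y_i)>zn_1/n_2$ on this part of the event.

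Writing each weight as an integral of indicators gives

$$M\le\int_0^1M_u\,du,\qquad M_u=\max_k\sum_{i:\,w_i^{(k)}>u}\ell(Y_i).$$

For fixed $u$ the index sets increase with $k$, so the exponentials of these sums form a martingale with mean one. Ville's inequality gives $\mathbf P_\theta(M_u>t)\le e^{-t}$, and hence $\mathbf E_\theta(M_u-t)_+\le e^{-t}$, for all real $t$. By Jensen's inequality, $\mathbf E_\theta(M-t)_+\le e^{-t}$. Therefore $\mathbf P_\theta(M>t)\le\mathbf E_\theta(M-t+1)_+\le e^{1-t}$. □

For unweighted averages, this martingale argument and the peeling in Section 4.1 are well known; see Garivier [6]. The factor $e$ is the one that arises in the geometric averaging of $p$-values; see Vovk and Wang [14].

2.3. *Modeling bias.* Fix $0<s<r$ and put $q=r/(r-s)$. We measure the departure of $f$ from a constant $\theta\in\Theta$ by

$$\Delta_k=\sum_{i:\,w_i^{(k)}>0}\delta_q(\theta,f(X_i)),\qquad\delta_q(\theta,\theta')=\frac1{q-1}\log E_\theta\Big(\frac{p(Y,\theta')}{p(Y,\theta)}\Big)^q.$$

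For $s=r/2$ this is exactly the modeling bias of [2]. General exponents appear in the Gaussian case in [12]. If $\xi\ge0$ depends only on the observations with $w_i^{(k)}>0$, Hölder's inequality gives

$$\mathbf E_f\xi^s\le(e^{\Delta_k}\mathbf E_\theta\xi^r)^{s/r}.\tag{2.2}$$

2.4. *The doubling condition.* The next condition says that doubling a small threshold lengthens each half of a likelihood confidence interval by at most a constant factor.

(D) There are $D\ge1$ and $t_0\in(0,\infty]$ such that, for interior points $a,b,c$ of $\Theta$ with $b$ between $a$ and $c$,

$$\mathscr K(a,c)\le2\mathscr K(a,b)\le2t_0\quad\Longrightarrow\quad|c-a|\le D|b-a|.$$

LEMMA 2.2. *Condition* (D) *holds in each of the following cases.*

(a) (A2) *holds. One may take $D=\sqrt2\varkappa$ and $t_0=\infty$.*

(b) *The function $1/I(u)-\mu u^2$ is concave for some $\mu\ge0$. One may take $D=2e$ and $t_0=1/\mu$.*

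(c) *There are estimates $\check\theta_m$ from $m$ i.i.d. observations with $\sup_\theta\mathbf E_\theta\mathscr K(\theta,\check\theta_m)=O(1/m)$.*

PROOF. Part (a) follows from (2.1) by bounding $I$ by its extreme values.

For (b), let $a<b<c$; the other orientation is symmetric. Put $F(u)=\mathscr K(a,u)$ and $\psi(u)=1/I(u)-\mu(u-a)^2$. Then $\psi$ is concave and $\psi(a)>0$. If $u>a$ and $\psi(u)>0$, then

$$1/I(y)\ge\psi(y)\ge\psi(u)\frac{y-a}{u-a},\qquad a\le y\le u,$$

so $\psi(u)\le(u-a)^2/F(u)$ by (2.1). This also holds when $\psi(u)\le0$, and it can be rewritten as

$$\frac1{u-a}\le F'(u)\Big(\mu+\frac1{F(u)}\Big).$$

Integration from $b$ to $c$ gives $\log\{(c-a)/(b-a)\}\le1+\log2$.

Part (c) is proved at the end of the Appendix. □

EXAMPLE 2.1. Part (b) covers every family with a quadratic variance function, on its entire parameter set. The Gaussian, Bernoulli and Poisson families have $\mu=0$, and so $t_0=\infty$. The exponential and volatility models have $\mu=1$ and $\mu=2$, respectively.

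**3. The aggregation procedure.** The procedure has two parameters, $r>0$ and $\alpha\in(0,1]$.

3.1. *Critical values.* The function $g(z)=e^zz^{-r-4}$ increases on $[r+4,\infty)$, starting from a value below one. Define $z_k$ in this interval by

$$g(z_k)=\alpha^{-1}(N_K/N_k)^r.\tag{3.1}$$

Since $z<4\log z$ on $[4,8]$, we have $z_1\ge\dots\ge z_K>8$. With $\lambda_k=r\log(N_K/N_k)+\log\alpha^{-1}$,

$$z_k=\lambda_k+(r+4)\log(2+\lambda_k)+O_r(1).$$

These values do not depend on the family. The corresponding confidence intervals are

$$\mathscr E_k=\{b\in\Theta^*:N_k\mathscr K(\tilde\theta_k,b)\le z_k\}.$$

3.2. *Backward stagewise aggregation.*

1. *Initialization:* $\hat\theta_K=\tilde\theta_K$.
2. *Aggregation:* for $k=K-1,\dots,1$, set
$$\hat\theta_k=\gamma_k\tilde\theta_k+(1-\gamma_k)\hat\theta_{k+1},$$
where $\gamma_k$ is the smallest number in $[0,1]$ for which $\hat\theta_k\in\mathscr E_k$.
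3. *Output:* $\hat\theta=\hat\theta_1$.

As in SSA, $\hat\theta$ is a convex combination of the weak estimates and the sample is not split. Step $k$ is the projection onto $\mathscr E_k$. The rule is a relative of the intersection of confidence intervals of Goldenshluger and Nemirovski [7], and each step is a limited translation in the spirit of Efron and Morris [4].

**4. Theoretical properties.** Fix an index $k$ and a value $\theta\in\Theta$, neither of which is known to the procedure. Write

$$L_k=N_k\mathscr K(\tilde\theta_k,\hat\theta),\qquad\varepsilon_k=\frac{N_k}{N_K}\big(c_r\alpha e^{\Delta_k}\big)^{1/r},\qquad c_r=1+\frac6r.$$

As in [2], the oracle results combine a probabilistic "propagation" statement with a deterministic "stability" statement.

4.1. *Propagation.* Call an index $j\le k$ an *alarm* if $T_j>z_j$, that is, if $\theta\notin\mathscr E_j$. If there is an alarm, let $V$ be the largest $T_j$ among the alarms and put

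$$R_k=\frac{N_k}{N_K}\big(\alpha e^VV^{-4}\big)^{1/r}=\frac{N_k}{N_K}\{\alpha g(V)\}^{1/r}V.$$

Otherwise put $R_k=0$. For an alarm $j$ we have $(N_K/N_j)^r=\alpha g(z_j)\le\alpha g(V)$, and therefore

$$1<T_j\le N_k\mathscr K(\tilde\theta_j,\theta)\le R_k.\tag{4.1}$$

THEOREM 4.1. *We have $\mathbf E_\theta R_k^r\le c_r\alpha(N_k/N_K)^r$. For every $f$, $\mathbf E_fR_k^s\le\varepsilon_k^s$.*

PROOF. Suppose $V\in(m,m+1]$ for an integer $m\ge8$. Then some $j$ has $T_j>m$ and $z_j<m+1$. By (3.1), $r\log(N_K/N_j)\le z_j-1<m$.

Cover $[N_Ke^{-m/r},N_K]$ by $\lceil m^2/r\rceil$ intervals $[n_1,n_2]$ with $n_1/n_2=e^{-1/m}\ge1-1/m$. By Theorem 2.1, the event has probability at most $2e^2(1+m^2/r)e^{-m}$. Hence

$$\mathbf E_\theta\big[e^VV^{-4};\text{ there is an alarm}\big]\le2e^3\sum_{m\ge8}\Big(\frac1{m^4}+\frac1{rm^2}\Big)\le c_r.$$

This proves the first claim. The second follows from (2.2), because the schemes are ordered. □

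4.2. *Stability.*

LEMMA 4.2. *One of the following holds:*

(i) $\hat\theta\in\mathscr E_k$.

(ii) *The index $k$ is an alarm and $\hat\theta$ lies between $\tilde\theta_k$ and $\theta$.*

(iii) *There is an alarm $j<k$ with $N_j\mathscr K(\tilde\theta_j,\hat\theta_j)=z_j$ such that the chain*
$$\tilde\theta_j<\hat\theta_j\le\hat\theta<\min\{\theta,\tilde\theta_k\}$$
*or its mirror image holds.*

PROOF. Suppose $\hat\theta\notin\mathscr E_k$, say $\hat\theta$ lies to the left of $\mathscr E_k$. Then $\hat\theta<\tilde\theta_k$ and $\hat\theta<\hat\theta_k$. If $\theta\le\hat\theta$, we are in case (ii).

Otherwise, take the largest $j<k$ with $\hat\theta_j\le\hat\theta$. It exists because $\hat\theta_1=\hat\theta$. Then $\hat\theta_j<\hat\theta_{j+1}$, so step $j$ moved the estimate down to the right endpoint of $\mathscr E_j$. By continuity, $N_j\mathscr K(\tilde\theta_j,\hat\theta_j)=z_j$ and $\tilde\theta_j<\hat\theta_j$. Since $\theta>\hat\theta_j$, the index $j$ is an alarm. □

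4.3. *Oracle results.* We begin with the bounds that hold in every family. Define

$$d(b,c)=\inf_{a\in\Theta^*}\{\mathscr K^{1/2}(a,b)+\mathscr K^{1/2}(a,c)\}.$$

Let $h$ be the Hellinger distance, $h^2(b,c)=\int(\sqrt{dP_b}-\sqrt{dP_c})^2$, extended to $\Theta^*$ by continuity. Since $h$ is a metric and $h^2\le\mathscr K$, we have $h^2\le d^2\le\mathscr K$. In the Gaussian case $d^2=\mathscr K$, and under (A2) $\mathscr K\le\varkappa^2d^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbf P_f)$.

THEOREM 4.3. *Under* (A1) *alone, for all $f$, $\theta$ and $k$,*

$$\mathbf P_f(L_k>z_k)\le\varepsilon_k^s.$$

*If $s\ge1/2$, then also*

$$\|d(\hat\theta,\theta)\|_{2s}\le\|\mathscr K^{1/2}(\tilde\theta_k,\theta)\|_{2s}+\frac{\sqrt{z_k}+\sqrt{\varepsilon_k}}{\sqrt{N_k}}.\tag{4.2}$$

PROOF. If $L_k>z_k$, there is an alarm by Lemma 4.2, so $R_k>1$ by (4.1). Theorem 4.1 and Markov's inequality give the first claim.

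For the second, take $a=\tilde\theta_k$ in the definition of $d$ in case (i). In cases (ii) and (iii), $\hat\theta$ lies between $\tilde\theta_j$ and $\theta$ for an alarm $j$, so

$$d^2(\hat\theta,\theta)\le\mathscr K(\hat\theta,\theta)\le\mathscr K(\tilde\theta_j,\theta)\le R_k/N_k.$$

In all cases,

$$\sqrt{N_k}\,d(\hat\theta,\theta)\le\sqrt{T_k}+\sqrt{z_k}+\sqrt{R_k}.\tag{4.3}$$

Now apply Minkowski's inequality and Theorem 4.1. □

For $r=1$ and $s=1/2$, (4.2) is the counterpart of Corollary 5.5 of [2]. If the bias is measured by the local oscillation of $f$, it enters additively.

COROLLARY 4.4. *Let $r\ge1/2$ and $\omega_k=\max\{h(f(X_i),f(x)):w_i^{(k)}>0\}$. Under* (A1) *alone,*

$$\|h(\hat\theta,f(x))\|_{2r}\le\min_k\Big\{\omega_k+\frac{\sqrt{z_k}+C_r}{\sqrt{N_k}}\Big\},$$

*where $C_r$ depends only on $r$.*

PROOF. Both endpoints of $\mathscr E_j$ are nondecreasing functions of $\tilde\theta_j$. Hence $\hat\theta$ is nondecreasing in every observation.

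Let $\theta_-$ and $\theta_+$ be the smallest and largest values of $f(X_i)$ on the support of $W^{(k)}$. The family is stochastically increasing. So on this support we can couple $Y_i^-\le Y_i\le Y_i^+$, independently over $i$, with $Y_i^\pm\sim P_{\theta_\pm}$. Leave the other observations unchanged. The corresponding estimates satisfy $\hat\theta^-\le\hat\theta\le\hat\theta^+$.

By convexity of the cumulant function, $h(b,f(x))$ increases as $b$ moves away from $f(x)$. Thus

$$h(\hat\theta,f(x))\le\max_\pm h(\hat\theta^\pm,f(x))\le\omega_k+\max_\pm h(\hat\theta^\pm,\theta_\pm).$$

Apply (4.3) to the two modified samples with $\theta=\theta_\pm$. By Theorems 2.1 and 4.1, the $r$th moments of their $T_k$ and $R_k$ are bounded in terms of $r$ alone. □

EXAMPLE 4.1 (*Classification*). In the Bernoulli model, the excess misclassification probability of $\mathbf 1(\hat\theta\ge1/2)$ at $x$ is at most $2\mathbf E_f|\hat\theta-f(x)|\le2\mathbf E_fh(\hat\theta,f(x))$. Corollary 4.4 bounds it however close $f$ comes to 0 or 1, and all $n$ nearest-neighbor estimates may be aggregated at once.

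REMARK 4.1. One cannot replace $d(\hat\theta,\theta)$ in (4.2) by $\mathscr K^{1/2}(\hat\theta,\theta)$, for any estimate. Take the Bernoulli family and two nested windows with $N_1\ge2$. Letting $f\to0$ on the first window forces $\hat\theta=0$ whenever that window contains no success. For $f\equiv\theta=1/N_1$ this gives $\mathbf E_\theta\{N_2\mathscr K(\hat\theta,\theta)\}^{1/2}\ge\frac14(N_2/N_1)^{1/2}$, which is unbounded.

We now state the main result. Its case $s=r/2$ is (1.2).

THEOREM 4.5. *Assume* (A1), (D) *and $N_1\ge2r(\log D)/t_0$. There is a constant $C$, depending only on $r$ and $D$, such that $L_k\le\max\{z_k,CR_k\}$ almost surely. Consequently, for all $f$, $\theta$ and $k$,*

$$\mathbf E_f|N_k\mathscr K(\tilde\theta_k,\hat\theta)|^s\le z_k^s+\Big\{C\,\frac{N_k}{N_K}\big(c_r\alpha e^{\Delta_k}\big)^{1/r}\Big\}^s.\tag{4.4}$$

The condition on $N_1$ is void under (A2) and for the full Gaussian, Bernoulli and Poisson families.

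4.4. *Optimality.* In this section $\hat\theta$ is an arbitrary $\Theta^*$-valued function of the data, $L_k=N_k\mathscr K(\tilde\theta_k,\hat\theta)$, and the design points are distinct. Consider bounds of the form

$$\mathbf E_fL_k^s\le\phi^s(N_K/N_k)+C\big\{(N_k/N_K)^{A_3}e^{A_2\Delta_k}\big\}^s\qquad\text{for all }f,\theta,k,\tag{4.5}$$

where $\phi:[1,\infty)\to[0,\infty)$ satisfies $\limsup_{\rho\to\infty}\phi(\rho)/\log\rho\le A_1$. Theorem 4.5 gives $(A_1,A_2,A_3)=(r,1/r,1)$. None of these constants can be improved while the other two are kept, in any family.

THEOREM 4.6. *Assume* (A1). *Let $0\le A_1\le r$, $0\le A_2\le1/r$ and $A_3\ge0$, and fix $\phi$ and $C$. Suppose that for any three ordered schemes with weights in $\{0,1\}$ and $N_1$ large enough, some estimate satisfies* (4.5). *Then $A_1=r$, $A_2=1/r$ and $A_3\le1$.*

The last result shows that (D) is the right substitute for (A2).

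THEOREM 4.7. *Assume* (A1), *and let $I$ be monotone near each end of $\Theta$. Then* (D) *is equivalent to the following property.*

(O) *There are $s>0$, $C$ and $n_0$ such that, for every ordered pair of schemes with $N_1\ge n_0$ and $N_2=2N_1$, some estimate satisfies $\mathbf E_fL_k^s\le C$ whenever $f$ is constant on the support of $W^{(k)}$, $k=1,2$.*

Property (O) is a very weak consequence of any bound like (1.1). For these families it already implies the sharp bound (4.4) for all $0<s<r$, once $N_1$ exceeds a constant. We do not claim that (D) is necessary without the monotonicity assumption.

EXAMPLE 4.2. The inverse Gaussian family has $I(u)=u^{-3}$ on $(0,\infty)$ and $\mathscr K(a,c)=(c-a)^2/(2ac^2)$. For all $c>4a$ we have $\mathscr K(a,c)\le2\mathscr K(a,4a)=9/(16a)$. Taking $a$ large and letting $c\to\infty$ shows that (D) fails, and so (O) fails. In particular, (A2) cannot simply be deleted from Theorem 5.4 of [2], whatever procedure is used.

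## APPENDIX: PROOFS OF THEOREMS 4.5–4.7

We first iterate the doubling condition.

LEMMA A.1. *Assume* (D), *and put $\beta=\log_2D$ and $\nu=(\log D)/t_0$. If $a<b<c$ are in $\Theta^*$ and $\mathscr K(a,c)<\infty$, then*

$$\frac{c-a}{b-a}\le D\Big(\frac{\mathscr K(a,c)}{\mathscr K(a,b)}\Big)^\beta e^{\nu\{\mathscr K(a,c)-\mathscr K(a,b)\}}.$$

*The same holds for $a>b>c$.*

PROOF. By monotone convergence we may assume that the points are interior. Suppose first that $\mathscr K(a,b)>t_0$ and $\mathscr K(a,c)\le\mathscr K(a,b)+t_0$. Choose $a'\in(a,b)$ with $\mathscr K(a',b)=t_0$. By (2.1),

$$\mathscr K(a',c)-\mathscr K(a',b)\le\mathscr K(a,c)-\mathscr K(a,b)\le t_0.$$

So (D) gives $c-a'\le D(b-a')$, and hence $c-a\le D(b-a)$.

Together with (D), this shows that raising $\mathscr K(a,\cdot)$ from $t$ to at most $t+\min\{t,t_0\}$ multiplies the distance from $a$ by at most $D$. Go from $b$ to $c$ by such steps, all but the last of maximal size. Each maximal step either doubles $t$ or adds $t_0$. The number of steps is therefore at most

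$$1+\log_2\frac{\mathscr K(a,c)}{\mathscr K(a,b)}+\frac{\mathscr K(a,c)-\mathscr K(a,b)}{t_0}.\qquad\square$$

PROOF OF THEOREM 4.5. We use Lemma 4.2. In case (i), $L_k\le z_k$. In case (ii), $L_k\le T_k\le R_k$. In case (iii) we may assume the displayed orientation. Put

$$a=\tilde\theta_j,\qquad b=\hat\theta_j,\qquad c=\max\{\tilde\theta_k,\theta\},\qquad y=V-z_j>0.$$

Then $a<b<\theta\le c$ and $L_k\le N_k\mathscr K(c,b)$. Also $T_k\le V$, because either $k$ is an alarm or $T_k\le z_k\le z_j$. Thus

$$N_j\mathscr K(a,b)=z_j,\qquad N_j\mathscr K(a,\theta)\le V,\qquad N_j\mathscr K(c,\theta)\le V.$$

On $[b,\theta]$ we have $c-u\le(u-a)(c-a)/(b-a)$. By (2.1),

$$N_j\mathscr K(c,b)=N_j\mathscr K(c,\theta)+N_j\int_b^\theta(c-u)I(u)\,du\le V+\frac{c-a}{b-a}\,y.\tag{A.1}$$

To bound the ratio, let $c'$ be the largest point of $[\theta,c]$ with $N_j\mathscr K(a,c')\le V+1$. If $c'<c$, then $N_j\int_\theta^{c'}(u-a)I(u)\,du\ge1$, so

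$$V\ge N_j\mathscr K(c,\theta)\ge N_j\int_\theta^{c'}(c-u)I(u)\,du\ge\frac{c-c'}{c'-a}.$$

Whether or not $c'<c$, it follows that $c-a\le(1+V)(c'-a)$. Since $\nu/N_j\le1/(2r)$ and $(V+1)/z_j\le2+y$, Lemma A.1 gives

$$\frac{c'-a}{b-a}\le D(2+y)^\beta e^{(y+1)/(2r)}.$$

Substituting in (A.1), we obtain

$$N_j\mathscr K(c,b)\le3DV(2+y)^{\beta+1}e^{(y+1)/(2r)}.$$

On the other hand, (3.1) yields

$$(N_K/N_j)^r=\alpha g(z_j)\le\alpha g(V)e^{-y}(2+y)^{r+4}.$$

Combining the last two displays gives

$$L_k^r\le R_k^r\,(3D)^r\sup_{y>0}(2+y)^{r\beta+2r+4}e^{(1-y)/2}.$$

The supremum is finite and depends only on $r$ and $D$. This proves the pathwise bound, and (4.4) follows from Theorem 4.1. □

The next proof uses a change of measure of the kind introduced for adaptation problems by Lepski [9] and Brown and Low [3]. Here it is applied at an intermediate alternative.

PROOF OF THEOREM 4.6. Fix an interior point $\theta$, a number $A>A_1$ and $\tau\in(s/r,1]$. Take nested windows of sizes

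$$N_1=m,\qquad N_2=\lfloor m^{1+\tau}\rfloor,\qquad N_3=m^2,$$

and let $m\to\infty$. For $t\in[0,1]$ put $\theta_t=\theta+t\{2A\log m/(mI(\theta))\}^{1/2}$. Let $\mathbf Q_t$ be the law of the data when $f=\theta_t$ on the first window and $f=\theta$ elsewhere. Taylor expansion gives

$$m\mathscr K(\theta_t,\theta_{t'})=\{A(t-t')^2+o(1)\}\log m,\qquad m\delta_q(\theta,\theta_t)=\{qAt^2+o(1)\}\log m.$$

Choose $\epsilon\in(0,1/3)$ with $A(1-3\epsilon)^2>A_1$. By Chebyshev's inequality, $\tilde\theta_1\ge\theta_{1-\epsilon}$ and $\tilde\theta_2\le\theta_\epsilon$ with $\mathbf Q_1$-probability tending to one. If in addition $\hat\theta\le\theta_{2\epsilon}$, then $L_1\ge\{A(1-3\epsilon)^2+o(1)\}\log m$.

Under $\mathbf Q_1$ the function $f$ is constant on the first window, so (4.5) bounds the $s$th moment of $L_1$ by $\{(A_1+o(1))\log m\}^s$. By Markov's inequality, the event

$$\mathscr A=\{\hat\theta>\theta_{2\epsilon},\ \tilde\theta_2\le\theta_\epsilon\}$$

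therefore satisfies $\liminf\mathbf Q_1(\mathscr A)>0$.

Now take $t=1/q=1-s/r$. Under $\mathbf Q_1$, the variable $\log(d\mathbf Q_1/d\mathbf Q_t)$ has mean $\{As^2/r^2+o(1)\}\log m$ and variance $O(\log m)$. Hence

$$\mathbf Q_t(\mathscr A)\ge m^{-As^2/r^2-o(1)}.$$

On $\mathscr A$ we have $L_2\ge m^\tau$ for large $m$. Applying (4.5) under $\mathbf Q_t$, with $k=2$ and reference value $\theta$, gives

$$m^{s(\tau-As/r^2)-o(1)}\le O(\log^sm)+m^{s\{AA_2/q-A_3(1-\tau)\}+o(1)}.$$

For $A$ close to $A_1$ the exponent on the left is positive, since $\tau>s/r\ge A_1s/r^2$. Comparing exponents and letting $A\downarrow A_1$, we get

$$\tau+A_3(1-\tau)\le\frac{A_1s}{r^2}+\frac{A_1A_2}q\le\frac sr+\frac1q=1.$$

The choice $\tau=1$ forces $A_1=r$ and $A_2=1/r$. Any $\tau\in(s/r,1)$ gives $A_3\le1$. □

PROOF OF THEOREM 4.7. Theorem 4.5 shows that (D) implies (O). Conversely, assume (O).

Choose interior points $\theta'<\theta''$ such that $I$ is monotone to the left of $\theta'$ and to the right of $\theta''$. Let $\kappa$ be the ratio of the maximum to the minimum of $I$ on $[\theta',\theta'']$. Take $t_0\in(0,1]$ with $2t_0<\min\{\mathscr K(\theta',\theta''),\mathscr K(\theta'',\theta')\}$.

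By reflection, it suffices to consider interior points $a<b<c$ with $t:=\mathscr K(a,b)\le t_0$ and $\mathscr K(a,c)\le2t$. We must bound $\sigma=(c-a)/(b-a)$. The segment $[a,c]$ does not contain both $\theta'$ and $\theta''$. So one of the following holds for all $a\le u\le u'\le c$:

$$\text{(I)}\quad I(u')\ge I(u)/\kappa,\qquad\qquad\text{(II)}\quad I(u')\le\kappa I(u).$$

In case (I),

$$2t\ge\mathscr K(a,c)=\sigma^2\int_a^b(u-a)I(a+\sigma(u-a))\,du\ge\sigma^2t/\kappa,$$

so $\sigma\le\sqrt{2\kappa}$. From now on assume (II) and $\sigma>4$.

*Step 1: two deterministic bounds.* Define $b_0\in(a,b)$ by $\mathscr K(a,b_0)=t/2$. For every $c'>b$ in $\Theta$,

$$\mathscr K(c',b_0)\ge\int_{b_0}^b(c'-u)I(u)\,du\ge\frac{c'-b}{b-a}\cdot\frac t2.\tag{A.2}$$

We also claim that

$$\mathscr K(y,a)+\mathscr K(y,y')\ge\frac t{32\kappa}\qquad\text{for all }y,y'\in\Theta^*\text{ with }y'\ge b_0.\tag{A.3}$$

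This is clear for $y\le a$. By monotonicity of $\mathscr K$, it remains to treat $a<y\le b_0=y'$. Put $l=y-a$ and split the integral $t/2=\int_a^{b_0}(u-a)I(u)\,du$ at $\min\{a+2l,b_0\}$. On the right part $u-a\le2(u-y)$, so this part is at most $2\mathscr K(y,b_0)$. By (II) and a dilation about $a$, the left part is at most

$$2l\cdot4\kappa\int_a^{a+l/2}I(u)\,du\le16\kappa\,\mathscr K(y,a).$$

This proves (A.3).

*Step 2: the design.* Let $m=\lceil M/t\rceil$, where $M\ge n_0$ is a large constant depending only on $s$, $C$, $\kappa$ and $n_0$. Then $m\ge n_0$ and $M\le mt\le M+1$. The first scheme puts weight one on $m$ points. The second adds $m'\ge m$ further points of weight $m/m'$, so that $N_2=2N_1$.

Let $\hat\theta$ be the estimate provided by (O). Let $\mathbf Q$ be the law of the data when $f=a$ on the first $m$ points and $f=c$ on the others. Each of the following events has $\mathbf Q$-probability at most $1/6$.

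- The event $\hat\theta\ge b_0$, for $M$ large. By (A.3) it implies $m\mathscr K(\tilde\theta_1,a)+L_1\ge M/(32\kappa)$, so Theorem 2.1 and (O) apply.
- The event $\bar Y_1<a-(b-a)$, for $M$ large. Indeed, (II) gives $t\le\kappa I(a)(b-a)^2/2$, so Chebyshev's inequality bounds its probability by $\kappa/(2M)$.
- The event that the mean of the last $m'$ observations is below $c-(b-a)$, for $m'$ large.

Put $c'=(a+c)/2-(b-a)$. Then $c'\in(b,c)$ and $(c'-b)/(b-a)=(\sigma-4)/2$. The event $\mathscr A=\{\hat\theta<b_0,\ \tilde\theta_2\ge c'\}$ has $\mathbf Q(\mathscr A)\ge1/2$. By (A.2), $L_2\ge M(\sigma-4)/2$ on $\mathscr A$.

*Step 3: change of measure.* The Kullback–Leibler divergence of $\mathbf Q$ from $\mathbf P_c$ is $m\mathscr K(a,c)\le2(M+1)$. The data processing inequality gives

$$\mathbf Q(\mathscr A)\log\frac1{\mathbf P_c(\mathscr A)}\le2(M+1)+\log2,$$

and so $\mathbf P_c(\mathscr A)\ge\frac14e^{-4(M+1)}$. Property (O) with $k=2$ now yields

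$$\{M(\sigma-4)/2\}^s\le4Ce^{4(M+1)}.$$

This bounds $\sigma$ independently of $a,b,c$ and proves (D). □

PROOF OF LEMMA 2.2(c). Suppose the risk is at most $C/m$ for $m\ge n_0$, where $C>0$. Take $t_0=1$, and let $a,b,c,t,\sigma,b_0$ be as in the preceding proof. Put $M=\max\{4C,n_0\}$ and $m=\lceil M/t\rceil$. Markov's inequality gives $\mathbf P_a(\check\theta_m<b_0)\ge1/2$. As in Step 3, $\mathbf P_c(\check\theta_m<b_0)\ge\frac14e^{-4(M+1)}$.

Inequality (A.2) uses no assumption on $I$. It shows that $m\mathscr K(c,\check\theta_m)\ge M(\sigma-1)/2$ on this event. Hence $M(\sigma-1)\le8Ce^{4(M+1)}$. □

## REFERENCES

[1] Baraud, Y. and Chen, J. (2024). Robust estimation of a regression function in exponential families. *J. Statist. Plann. Inference* **233**.

[2] Belomestny, D. and Spokoiny, V. (2007). Spatial aggregation of local likelihood estimates with applications to classification. *Ann. Statist.* **35** 2287–2311.

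[3] Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

[4] Efron, B. and Morris, C. (1971). Limiting the risk of Bayes and empirical Bayes estimators. Part I: The Bayes case. *J. Amer. Statist. Assoc.* **66** 807–815.

[5] Elagin, M. (2008). Locally adaptive estimation methods with application to univariate time series. arXiv:0812.0449.

[6] Garivier, A. (2013). Informational confidence bounds for self-normalized averages and applications. arXiv:1309.3376.

[7] Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6** 135–170.

[8] Katkovnik, V. and Spokoiny, V. (2008). Spatially adaptive estimation via fitted local likelihood techniques. *IEEE Trans. Signal Process.* **56** 873–886.

[9] Lepski, O. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

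[10] Lepski, O. and Spokoiny, V. (1997). Optimal pointwise adaptive methods in nonparametric estimation. *Ann. Statist.* **25** 2512–2546.

[11] Polzehl, J. and Spokoiny, V. (2006). Propagation-separation approach for local likelihood estimation. *Probab. Theory Related Fields* **135** 335–362.

[12] Spokoiny, V. and Vial, C. (2009). Parameter tuning in pointwise adaptation using a propagation approach. *Ann. Statist.* **37** 2783–2807.

[13] Spokoiny, V. and Willrich, N. (2015). Bootstrap tuning in ordered model selection. arXiv:1507.05034.

[14] Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. *Biometrika* **107** 791–808.
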